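\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{thmBGMY}{Theorem [BGMY]}
\newtheorem*{thmB}{Theorem [B]}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{corone}{Corollary 1}
\newtheorem*{cortwo}{Corollary 2}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\smallskip}

\title[Optimal bounds for periods and entropy of tree maps]{Optimal bounds for the periods and the entropy\\ implied by a cycle of a tree map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a tree with $e$ endpoints, let $f:X\to X$ be continuous, and let $\lambda(n,s)>1$ be the root of $x^n-2x^{n-s}-1$. Suppose that $n>1$ has no prime divisor $\le e$. We show that:
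\begin{enumerate}
\item if $f$ has a cycle of period $n$, then it has cycles of all periods greater than $(e-1)n$, and $h(f)\ge\ln\lambda(n,e)$;
\item both bounds are optimal, for every such $n$ and every tree with $e\ge3$.
\end{enumerate}
This is the sharp form of a theorem of Blokh. We deduce that the best constant in the Misiurewicz conjecture for trees is asymptotic to $e^2$.

In Section 3 we drop the assumption on $n$ and find, for every tree $X$ and every $n$, the least entropy of a map of $X$ with a cycle of period $n$. It is $0$ or $\ln\lambda(n,E)$, where the integer $E$ is read off from the snowflakes that fit into $X$. This extends the theorem of Block, Guckenheimer, Misiurewicz and Young from the interval to all trees.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

By a \emph{tree} we mean a finite connected graph without circles; a subtree is allowed to be a point. All tree maps below are continuous, $X$ is a tree, and $e=\End(X)\ge2$ is the number of its endpoints.

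For an interval it is known exactly what one cycle implies. By the Sharkovskii theorem [S], an odd period $n>1$ implies all greater periods. To state the corresponding result on entropy, denote by $\lambda(n,s)$ the unique root $x>1$ of
\[
2x^{-s}+x^{-n}=1 .
\]
It decreases in $n$ and in $s$, it exceeds $2^{1/s}$, and $\lambda(Nn,Ns)=\lambda(n,s)^{1/N}$.

\begin{thmBGMY}
Let $n=2^aq$ with $q>1$ odd. The least entropy of an interval map with a cycle of period $n$ is $\ln\lambda(n,2^{a+1})$.
\end{thmBGMY}

Blokh [B] showed that the periods which imply almost all periods on $X$, the \emph{ap-numbers for $X$}, are the integers $n>1$ with no prime divisor $\le e$. His estimates are as follows.

\begin{thmB}
If $n$ is an ap-number for $X$ and $f:X\to X$ has a cycle of period $n$, then $f$ has cycles of all periods greater than $2e(n-1)$, and $h(f)\ge \ln 2/(ne-1)$.
\end{thmB}

Sets of periods are completely known for stars ([ALM] for the triod with fixed center, [Ba] in general). For other trees they have been described up to finite exceptional sets [AY], [AJMu]. As for entropy, transitive maps satisfy $h(f)\ge(\ln2)/e$ [ABLM], and a cycle of period $n$ whose pattern has positive entropy gives $h(f)\ge\ln\lambda(n,n-1)$ ([AJMa] for prime powers, [JMR1] in general). The last bound is optimal if the tree may grow with $n$, but it tends to $0$ as $n\to\infty$. Our first result gives the optimal estimates on each individual tree.

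\begin{thmone}
Let $X$ be a tree with $e$ endpoints and let $n$ be an ap-number for $X$.
\begin{enumerate}
\item If $f:X\to X$ has a cycle of period $n$, then $f$ has cycles of all periods greater than $(e-1)n$, and $h(f)\ge\ln\lambda(n,e)>(\ln2)/e$.
\item There is a map $f:X\to X$ with a cycle of period $n$ such that $h(f)=\ln\lambda(n,e)$ and, if $e\ge3$, $f$ has no cycle of period $(e-1)n$.
\end{enumerate}
\end{thmone}

For stars the statements about periods follow from [Ba]. Thus the threshold does not depend on the shape of the tree. We do not determine exactly which periods below the threshold are implied.

Let $L(X)$ be the least $L$ such that every map of $X$ with periods $1,\dots,L$ has all periods. Misiurewicz conjectured that it is finite, and Blokh proved that $L(X)\le2e(p-1)$, where $p$ is the least prime greater than $e$. For stars this question was also studied in [AM].

\begin{corone}
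We have $L(X)\le(e-1)p$. Moreover, $L(X)=(1+o(1))e^2$ as $e\to\infty$, uniformly in $X$.
\end{corone}

In Section 3 we consider arbitrary periods. We need the geometric part of Blokh's notion of a snowflake. A family of at least two disjoint subtrees is \emph{surrounding} if none of them separates two others. Equivalently, removing them from their connected hull leaves a connected set. A \emph{tower} in $X$ consists of integers $1=m_0<m_1<\dots<m_k$ ($k\ge0$), each dividing the next, and subtrees $Y^i_r$ ($0\le i\le k$, $r\in\Z/m_i$) such that
\begin{enumerate}
\item $Y^0_0=X$;
\item for $i<k$ and each $r$, the trees $Y^{i+1}_s$ with $s\equiv r\pmod{m_i}$ lie in $Y^i_r$ and form a surrounding family.
\end{enumerate}
The trees $Y^i_r$ form \emph{level $i$}. The \emph{period} of the tower is $m_k$, and its \emph{width} is $\min_r\End(Y^k_r)$, where a point has one endpoint. Put
\[
E(X,n)=\max\{Nt:\ N\mid n\text{ and $X$ has a tower of period $N$ and width $t$}\}.
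\]

\begin{thmtwo}
Let $X$ be a tree, $n\ge1$ and $E=E(X,n)$. The least entropy of a map $f:X\to X$ with a cycle of period $n$ is $0$ if $E\ge n$, and $\ln\lambda(n,E)$ if $E<n$.
\end{thmtwo}

The zero entropy case is essentially due to Blokh [B]. The problem of finding the least entropy for a given tree and period is posed in [JMR2, Section 3], where it is described as solved only for the interval and the triod (for the latter see [ALM], [LY]). That paper also considers a variant in which the cycle must contain all endpoints of $X$; we impose no such condition. For stars the formula becomes explicit, and for $e=2$ it is Theorem [BGMY].

\begin{cortwo}
Let $X$ be a star with $e$ endpoints. Let $2^a$ be the largest power of $2$ dividing $n$, and $s$ the largest odd divisor of $n$ with $s\le e$. Then Theorem~2 holds with $E=\max\{e,2^{a+1}s\}$.
\end{cortwo}

The heart of Theorem 2 is a count of preimages for maps $g$ of constant slope. A typical point has at least two preimages under $g^e$; this gives the bound $(\ln2)/e$ of [ABLM], from which the constant slope approach comes. The new point is that, after some folding, a third preimage exists on a subtree whose length can be estimated sharply.

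\section*{Notation}

$P(f)$ is the set of periods of cycles of $f$, and $h(f)$ is its topological entropy;

$[A]$ is the connected hull of a set $A$;

$[a,b]$ is the interval joining $a$ to $b$, oriented from $a$ to $b$;

a \emph{vertex} is an endpoint or a branch point;

$r_Y$ is the retraction onto a subtree $Y$ that is locally constant outside $Y$.

\section{Preliminary lemmas}

Given $f$, write $[a,b]\to[c,d]$ if $[c,d]$ is a nondegenerate subinterval of $[fa,fb]$ with the same orientation. An arrow survives the reversal of both intervals. The first lemma is a variant of [B, Lemma 2].

\begin{lemma}\label{loop}
Let $J_0\to J_1\to\dots\to J_m=J_0$. Then there is a point $w=f^mw$ such that, for $0\le l<m$, $f^lw$ is the last point of $J_l$ that is mapped to $f^{l+1}w$.
\end{lemma}

\begin{proof}
Let $J_l=[a,b]$. For $v\in J_{l+1}$ let $\varphi_l(v)$ be the last preimage of $v$ in $J_l$. Since $f[\varphi_l(v),b]\supset[v,fb]$, the map $\varphi_l$ is increasing. So $\Phi=\varphi_0\circ\dots\circ\varphi_{m-1}$ is an increasing, possibly discontinuous, self-map of $J_0$. It fixes $w=\sup\{v:\Phi(v)\ge v\}$.
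\end{proof}

To control least periods we quote two facts about words.

\begin{lemma}\label{words}
\emph{(a) [FW]} A word of length at least $p+q-1$ with periods $p$ and $q$ has period $\gcd(p,q)$.

\emph{(b) [LS]} If $W^iU^j=V^k$ with $i,j,k\ge2$, then $W$ and $U$ are powers of a common word.
\end{lemma}

Our examples are built from outward spirals. Such cycles are well known: they include the \v Stefan cycles, the twist cycles of stars [ALM], [Ba], and the extremal patterns of [AJMa]. In computing entropy we use the standard fact that only non-periodic recurrent points contribute to it.

\begin{lemma}\label{spiral}
Let $Y_r$, $r\in\Z/N$, be disjoint trees, and let $f_0$ be a map of their union with $f_0Y_r\subset Y_{r+1}$. Let $s\le n$ be multiples of $N$. Attach disjoint intervals $R_0,\dots,R_{s-1}$, the interval $R_l$ being attached by one end to $Y_{l\bmod N}$. Then $f_0$ extends to a map $f$ sending each enlarged tree into the next one, such that
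\begin{gather*}
n\in P(f)\subset P(f_0)\cup\{n\}\cup\{in+js:\ i\ge0,\ j\ge1\},\\
h(f)\le\max\{h(f_0),\ln\lambda(n,s)\}.
\end{gather*}
\end{lemma}

\begin{proof}
Denote the attached end of $R_l$ by $x_{l-s}$. Choose $x_0,\dots,x_{n-1}$ so that $x_{l-s},x_l,x_{l+s},\dots$ are distinct points of $R_l$ in this order, the last one being its free end. Put $I_i=[x_{i-s},x_i]$ for $0\le i<n$. Let $fx_i=x_{i+1}$ for $0\le i<n-1$ and $fx_{n-1}=x_0$, and let $f$ be injective on each $I_i$. Every covering of one of these intervals by another is in the list
\[
I_i\Rightarrow I_{i+1},\qquad I_{s-1}\Rightarrow I_0,\qquad I_{n-1}\Rightarrow I_{n-js}\ (j\ge1),\qquad I_{n-1}\Rightarrow I_0 .
\]
A recurrent orbit which is not an orbit of $f_0$ stays in $\bigcup I_i$.

Let $\lambda=\lambda(n,s)$. Give $I_i$ the weight $\lambda^i$ if $i<s$ and $\lambda^i-\lambda^{i-s}$ otherwise. The intervals covered by $I_i$ weigh at most $\lambda$ times as much as $I_i$. For $i=n-1\ge s$ this follows from $\lambda^{n-s}+1=\lambda^n-\lambda^{n-s}$, and in the other cases it is immediate. So the covering graph has spectral radius at most $\lambda$, which gives the bound on entropy.

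A new cycle other than $\{x_i\}$ follows a loop in this graph whose length $m$ is its period. If $s\mid n$, then $s\mid m$. Otherwise, adding up the changes of index along the loop, we get $m=in+js$ with $i,j\ge0$. Here $j=0$ only for repetitions of $I_0\Rightarrow I_1\Rightarrow\dots\Rightarrow I_{n-1}\Rightarrow I_0$. Along that loop $f^n$ is increasing, so in this case $m=n$.
\end{proof}

A finite set $Q$ containing the vertices of a tree cuts it into \emph{basic intervals}. Any map $g:Q\to Q$ extends linearly over them. The \emph{graph of $g$} has the basic intervals as nodes, with an arrow from $I$ to $I'$ if $gI\supset I'$. The canonical models of [AGLMM] change the tree, so we need the following substitute. The counting argument in its proof is that of [MS].

\begin{lemma}\label{markov}
Let $O$ be a cycle of $f:X\to X$ of period greater than $1$, let $T=[O]$, and let $\theta>\exp h(f)$. Then there are a finite set $Q\subset T$, containing $O$ and the vertices of $T$, and a map $g:Q\to Q$ with $g|O=f|O$ whose graph has spectral radius less than $\theta$.
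\end{lemma}

\begin{proof}
Let $Q_0$ consist of $O$ and the vertices of $T$. Call its basic intervals \emph{edges}, and orient them. For an edge $[a,b]$ put $J=[r_Tfa,r_Tfb]$, and for $x\in[a,b]$ let $\varphi x$ be the point of $r_Jf[a,x]$ farthest from $r_Tfa$. The map $\varphi:T\to T$ is continuous, weakly monotone on edges, and equal to $f$ on $O$. If $x\notin Q_0$, then either $\varphi x=fx$ or $\varphi$ is constant near $x$.

For words $w=I_0\dots I_{k-1}$ of edges define $J(I_0)=I_0$ and $J(wI)=\varphi J(w)\cap I$. Call $w$ \emph{admissible} if $J(w)$ is a nondegenerate interval, and let $c_k$ be the number of admissible words of length $k$. Subwords of admissible words are admissible, so $\gamma=\lim c_k^{1/k}$ exists.

We claim that $\ln\gamma\le h(f)$. The sets $Z(w)=\{x:\varphi^ix\in\operatorname{int}I_i\text{ for }i<k\}$ are intervals, disjoint for distinct words of length $k$. If $w$ is admissible, choose a point of $J(w)$ outside the countable set formed by the $\varphi$-orbits of $Q_0$ and of the values of $\varphi$ on its intervals of constancy. Pulling it back along $w$ gives $x_w\in Z(w)$ with $f^ix_w=\varphi^ix_w$ for $i<k$. Now fix $k$, and let $\delta$ be the least length of $Z(w)$ over admissible words of length $k$. A set of diameter less than $\delta$ meets at most $D$ of these intervals, where $D$ is twice the number of edges. Hence a set whose images under $f^{ik}$, $0\le i<l$, have diameter less than $\delta$ contains $x_w$ for at most $D^l$ admissible words $w$ of length $kl$. Thus $k\ln\gamma\le\ln D+kh(f)$ for all $k$, and the claim follows.

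Choose $k$ with $c_k<\theta^k$. Put $Q_i=Q_0\cup\dots\cup\varphi^iQ_0$ and $Q=Q_k$. Let $g=\varphi$ on $Q_{k-1}$. For any other $q\in Q$ let $gq=\varphi q'$, where $q'$ is the nearest point of $Q_{k-1}$ preceding $q$ in its edge. The linear extension of $g$ is weakly monotone on edges and agrees with $\varphi$ on $Q_{k-1}$, so it gives the same sets $J(w)$ for words of length at most $k$. A path with $kl$ nodes in the graph of $g$ therefore yields a concatenation of $l$ admissible words of length $k$. By monotonicity, the path is determined by this concatenation and its last node. So the spectral radius is at most $c_k^{1/k}<\theta$.
\end{proof}

\section{The optimal bounds for ap-numbers}

\begin{thmone}
Let $X$ be a tree with $e$ endpoints and let $n$ be an ap-number for $X$.
\begin{enumerate}
\item If $f:X\to X$ has a cycle of period $n$, then $f$ has cycles of all periods greater than $(e-1)n$, and $h(f)\ge\ln\lambda(n,e)>(\ln2)/e$.
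\item There is a map $f:X\to X$ with a cycle of period $n$ such that $h(f)=\ln\lambda(n,e)$ and, if $e\ge3$, $f$ has no cycle of period $(e-1)n$.
\end{enumerate}
\end{thmone}

\begin{proof}
A surrounding family has at most $e$ members. So a tower whose period divides $n$ has only level $0$, and $E(X,n)=e<n$. The entropy bound in (1) is therefore a case of Theorem 2, whose proof does not use this section. For $e=2$ the claim on periods is in [S]. Let $e\ge3$ and $m>(e-1)n$.

Let $O$ be a cycle of period $n$, let $T=[O]$, and let $y\in T$ be a fixed point of $r_Tf$. Then $y\notin O$. Write $u\le v$ if $u\in[y,v]$. Since $y=r_Tfy$,
\begin{equation}\label{arrow}
[y,u]\to[y,v]\quad\text{whenever }u,v\in O\text{ and }v\le fu .
\end{equation}
The set $O$ has at most $e$ minimal points. Send each minimal point $z$ to the minimal point below $fz$. A cycle of this map gives distinct minimal points $z_l$, $l\in\Z/t$, with $1\le t\le e$ and $z_{l+1}\le fz_l$.

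As $\gcd(n,t)=1$, we can write $m=in+jt$ with $1\le i\le t$ and $j\in\Z$. If $j\le0$, then $in>(e-1)n$, so $i=t=e$ and $e\mid m$. This case is treated in Step 3. In Steps 1 and 2 we assume that $j\ge1$.

Call the components of $X\setminus\{y\}$ \emph{branches}. There are at most $e$ of them, and $O$ meets at least two. Let $W$ be the word listing the branches of $z_0,fz_0,\dots,f^{n-1}z_0$, and $U$ the word listing the branches of $z_0,\dots,z_{t-1}$. The word $W$ is not constant.

\step{1}{There is a point $w=f^mw$ whose first $m$ iterates visit the branches listed in $W^iU^j$.}

By \eqref{arrow}, there is a loop of intervals $[y,u]$ in which $u$ runs $i$ times through $z_0,fz_0,\dots,f^{n-1}z_0$ and then $j$ times through $z_0,\dots,z_{t-1}$. Let $w$ be given by Lemma~\ref{loop}. We must show that its orbit avoids $y$. If it does not, then $fy\in T$, so $fy=y=w$. By the last point property in Lemma~\ref{loop}, $y\notin f(y,u]$ for all $u\in O$. Hence points of $O$ in one branch have their images in one branch, and $f$ cyclically permutes the branches that meet $O$. Their number then divides $n$, which is impossible.

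\step{2}{The point $w$ has period $m$.}

Otherwise $W^iU^j=V^k$ with $k\ge2$, and the sequence $\Omega=W^iU^jW^iU^j\dots$ has a period $d\le m/2$ dividing $m$. If $i,j\ge2$, then Lemma~\ref{words}(b) and $\gcd(n,t)=1$ show that $W$ is constant, which is false. For the other cases, note that $W$ and $UU\dots$ begin with the same two letters, because $z_1\le fz_0$. So $\Omega$ contains a block of length $jt+2$ with period $t$, and a block of length $in+2$ with period $n$.

Let $i=1$. Then $jt>(e-2)n\ge n+2t-6$, whence $jt+2\ge t+m/2-1\ge t+d-1$. By Lemma~\ref{words}(a) the first block has period $\gcd(t,d)$. Its length is at least $d$, so $\Omega$ has this period too. But $\gcd(t,d)$ divides both $t$ and $m-jt=n$, so $\Omega$ is constant, a contradiction.

Let $j=1$. Then $i\ge e-1$, so $(i-2)n\ge t-6$, whence $in+2\ge n+d-1$. In the same way $\Omega$ has period $\gcd(n,d)$. This number divides both $n$ and $m-in=t$, and we get the same contradiction.

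\step{3}{If $t=e$ and $e\mid m$, then $m\in P(f)$.}

Now each $z_l$ lies below exactly one endpoint of $T$. So the sets $R_l=\{x\in T:x\ge z_l\}$, $l\in\Z/e$, are disjoint intervals (possibly points), linearly ordered by $\le$, and they cover $O$. Call $x\in O\cap R_l$ \emph{regular} if $fx\in R_{l+1}$. The points $z_l$ are regular. Not all points of $O$ are, since $e\nmid n$.

Let $k\ge0$ be least such that some irregular point $x$ satisfies $x\le f^kz_0$. Put $u_l=f^lz_0$ for $0\le l\le k$ and $u_l=z_l$ for $l<0$. Then $u_l\in R_l$, $u_{l+1}\le fu_l$ and $u_{k-e}<x\le u_k$. Shifting all indices, we may assume that $k=e$. Let $fx\in R_{1+c}$, where $c\not\equiv0\pmod e$, and put
\[
K=[x,u_0],\qquad L_l=[z_{l+c},u_l]\quad(0\le l<e).
\]
An interval from $R_{l+c}$ to $R_l$ passes through $z_{l+c}$ and then through $z_l$. Therefore, with a star denoting reversal,
\[
K\to L_1,\qquad L_0\to L_1\to\dots\to L_{e-1}\to L_0,\qquad L_{e-1}\to K^* .
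\]
Since $m>2e$, we can form the loop of length $m$
\[
K^*\to L_1^*\to\dots\to L_{e-1}^*\to K\to L_1\to\dots\to L_{e-1}\to L_0\to\dots\to L_{e-1}\to K^*,
\]
in which the block $L_0,\dots,L_{e-1}$ occurs $m/e-2$ times. Let $w$ be given by Lemma~\ref{loop}.

The $f^e$-orbit of $w$ lies in $K\cup L_0$, which meets only two of the sets $R_l$. As $O$ is a single $f^e$-orbit and $e\ge3$, the orbit of $w$ avoids $O$. Also $K\cap L_l\subset O$ for all $l$. So $f^lw\in K$ exactly when $l\equiv0$ or $l\equiv e\pmod m$. Since $m>2e$, the period of $w$ is $m$. This proves (1).

\medskip
For (2), cut off a short interval at each endpoint of $X$, and take a constant map $f_0$ of the remaining tree. Apply Lemma~\ref{spiral} with $N=1$ and $s=e$. By (1), the resulting map has entropy exactly $\ln\lambda(n,e)$. Let $e\ge3$, so that $(e-1)n\ne1,n$. An equality $(e-1)n=in+je$ with $i\ge0$, $j\ge1$ would give $e\mid(e-1-i)n$ with $0<e-1-i<e$, contrary to $\gcd(n,e)=1$. Hence $(e-1)n\notin P(f)$.
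\end{proof}

\begin{corone}
Let $p$ be the least prime greater than $e$. Then $L(X)\le(e-1)p$. Moreover, $L(X)=(1+o(1))e^2$ as $e\to\infty$, uniformly in $X$.
\end{corone}

\begin{proof}
Theorem 1 with $n=p$ gives the first inequality, and $p\sim e$. For the lower bound fix a small $\varepsilon>0$. For large $e$ choose a prime $m$ with $(1-3\varepsilon)e^2<m\le(1-2\varepsilon)e^2$. We claim that for every $k$ with $1<k<m$ there is $s=s(k)$, $2\le s\le\min\{e,k\}$, such that $m\ne ik+js$ for all $i,j\ge0$.

If $k$ has a divisor in $[2,e]$, take it as $s$. Otherwise $k$ is a prime greater than $e$. If $k\ge e^{3/2}$, there are at most $\sqrt e+1$ nonnegative numbers $m-ik$. None is zero, and each has $O(e^{1/4})$ divisors, so some $s\in[2,e]$ divides none of them.

If $k<e^{3/2}$, we use a standard consequence of Weil's bound for Kloosterman sums (see [Sh]): for a prime $k\nmid m$ and intervals of integers $I,J\subset[1,k-1]$, the congruence $sj\equiv m\pmod k$ has $|I||J|/k+O(k^{1/2+o(1)})$ solutions in $I\times J$. For large $e$ this gives a solution $(s,j_0)$ with $(1-\varepsilon)e\le s\le e$ and $(1-\varepsilon)k\le j_0<k$. If $m=ik+js$ with $i,j\ge0$, then $j\equiv j_0\pmod k$, so $js\ge(1-\varepsilon)^2e^2>m$. This contradiction proves the claim.

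Now shorten $X$ at each endpoint and start with a constant map. For $k=2,\dots,m-1$ in turn, apply Lemma~\ref{spiral} with $N=1$, $n=k$ and $s=s(k)$, each time prolonging $s$ ends of the current subtree slightly within $X$. Finally, compose with the retraction of $X$ onto the last subtree. The resulting map has periods $1,\dots,m-1$ but not $m$. Thus $L(X)\ge m>(1-3\varepsilon)e^2$.
\end{proof}

\section{Snowflakes and the least entropy}

We begin with the main estimate. Let a tree $T$ carry a length metric, and write $|A|$ for the total length of $A\subset T$. A map has \emph{constant slope} $\theta$ if $T$ is a finite union of intervals on each of which the map multiplies distances by $\theta$.

\begin{proposition}\label{core}
Let $T$ be a tree with $e$ endpoints. Let $g:T\to T$ have constant slope $\theta>1$ and a dense set of periodic points. If all endpoints of $T$ belong to one cycle of period $n$, then $\theta\ge\lambda(n,e)$.
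\end{proposition}

\begin{proof}
We use induction on $e$. The map $g$ is onto. Choose a fixed point $y$. Call $x$ \emph{generic} if it is not periodic and does not lie on the orbit of a vertex or of an end of an interval of linearity. All but countably many points are generic. Preimages of a generic point are generic, and $g$ is a local homeomorphism at each of them.

The \emph{cone} of a generic point $x$ is the component of $T\setminus\{x\}$ that does not contain $y$. Each cone contains an endpoint of $T$, and two cones are either nested or disjoint. Given $x$, let $A_0$ be its cone and $A_i=g^{-i}A_0$. The open set $A_i$ does not contain $y$, and each point of $g^{-i}x$ has $A_i$ on exactly one side. These points form the boundary of $A_i$.

\step{1}{We may assume that the following never occurs: an interval $[a,b]$ without vertices has generic ends with unique preimages $a',b'$, the set $D=g^{-1}(a,b)$ is the component of $T\setminus\{a',b'\}$ between $a'$ and $b'$, and $D$ contains an endpoint of $T$.}

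If it occurs, we fold, as in [BH]. Identify the points of $\overline D$ that have the same image. This replaces $\overline D$ by an interval, to which we give length $|[a,b]|/\theta$, and produces a tree $T'$ with $e'<e$ endpoints. We have $g=\alpha\beta$, where the quotient map $\beta:T\to T'$ has slope $1$ and $\alpha:T'\to T$ has slope $\theta$. The map $g'=\beta\alpha$ has slope $\theta$ and satisfies $g'\beta=\beta g$, so its periodic points are dense. The map $\beta$ is injective on the given cycle because $g$ is, and the image of the cycle contains all endpoints of $T'$. By induction, $\theta\ge\lambda(n,e')>\lambda(n,e)$.

\step{2}{For generic $x$, none of the sets $A_0,A_1,\dots$ contains another.}

Otherwise, as $g$ is onto, $A_0\subset A_p$ or $A_p\subset A_0$ for some $p\ge1$. Then $g^p$ maps one of the two closed sides $K$ of $x$ into itself. A periodic point outside $K$ cannot be mapped into $K$ by $g^p$. By density, the other closed side is also $g^p$-invariant. So $g^px=x$, a contradiction.

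\medskip
In Steps 3 and 4, $x$ is a generic point with at most two preimages under $g^e$. The number of points in $g^{-i}x$ does not decrease with $i$. Let $j$ be the number of indices $i\in[0,e]$ for which it is $1$. Then $A_0,\dots,A_{j-1}$ are cones, disjoint by Step 2. Hence $j\le e$, and $g^{-i}x$ has exactly two points for $j\le i\le e$.

Label the cones of these two points $B_i$ and $C_i$ so that $B_{i+1}=g^{-1}B_i$ and $C_{i+1}=g^{-1}C_i$. By Step 2, applied to the points of $g^{-j}x$, the cones $B_j,\dots,B_e$ are disjoint, and so are $C_j,\dots,C_e$. Up to interchanging the letters $B$ and $C$, there are two cases:
\begin{itemize}
\item[(U)] $B_i\cap C_i=\emptyset$ and $A_i=B_i\cup C_i$ for $j\le i\le e$;
\item[(D)] $\overline{C_i}\subset B_i$ and $A_i=B_i\setminus\overline{C_i}$ for $j\le i\le e$.
\end{itemize}

\step{3}{Case \emph{(U)} is impossible.}

For each endpoint $a$ choose an endpoint $\tau a$ with $ga\in[y,\tau a]$. A cone containing $ga$ also contains $\tau a$. Take endpoints $b_e\in B_e$ and $c_e\in C_e$, and put $b_i=\tau^{e-i}b_e$, $c_i=\tau^{e-i}c_e$. Then $b_i\in B_i$ and $c_i\in C_i$ for $i\ge j$, while $b_i,c_i\in A_i$ for $i<j$.

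The endpoints $b_0,\dots,b_{j-1}$ are distinct, and so are $c_j,\dots,c_e$. Together the two lists have $e+1$ entries, so the two $\tau$-orbits meet. They therefore end in the same $\tau$-cycle, say of length $p$. Since $\tau$ acts on $e$ points, both orbits enter this cycle within $e-p$ steps. Thus $b_p=b_0$ and $c_p=c_0$ lie in $A_0$. It follows that $p\ge j$ and that both $B_p$ and $C_p$ meet the cone $A_0$. Either one of them contains $A_0$, or both lie in $A_0$. Each alternative contradicts Step 2.

\step{4}{In case \emph{(D)} the set $A_e$ contains no endpoint.}

Suppose that it does. If $j\le i<e$ and $A_i$ contains no endpoint, then $\overline{A_i}$ is an interval without vertices, so by Step 1 $A_{i+1}$ contains no endpoint either. Hence each of $A_0,\dots,A_e$ contains an endpoint, and two of these sets meet. Let $p\ge1$ be least with $A_0\cap A_p\ne\emptyset$. Then $j\le p\le e$, and any $p$ consecutive sets $A_i$ are disjoint.

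The cones $A_0$ and $B_p$ meet, and $A_p\not\subset A_0$ by Step 2, so $A_0\subset B_p$. Since $A_0\not\subset A_p$, the cone $A_0$ meets $C_p$. It is not contained in $C_p$, because it meets $A_p$. So $C_p\subset A_0$, and therefore
\[
C_{p+l}\subset A_l\qquad(0\le l\le e-p).
\]
We claim that the $e+1$ sets
\[
A_{e-p+1},\dots,A_e,\quad C_p,\dots,C_e
\]
are disjoint. It remains only to compare $C_{p+l}$ with $A_i$, where $i>e-p\ge l$. If $i<p+l$, then $A_i$ is disjoint from $A_l\supset C_{p+l}$. If $i=p+l$, use (D). If $i>p+l$, the two sets lie in the disjoint cones $B_{p+l}$ and $B_i$. This proves the claim. But each of the $e+1$ sets contains an endpoint, a contradiction.

\step{5}{The estimate.}

Let $L$ be the set of endpoints and $H=[g^eL]$. We have shown that every generic point has at least two preimages under $g^e$. If $x\in H$ is generic, then its cone meets $g^eL$, so $A_e$ contains an endpoint. By Steps 3 and 4, such a point has at least three preimages. Integrating the number of preimages over $T$ gives
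\[
\theta^e|T|\ge2|T|+|H| .
\]
On the other hand, $n\ge e$, and the connected set $g^{n-e}H$ contains $g^nL=L$. So it equals $T$, and $\theta^{n-e}|H|\ge|T|$. Together these give $2\theta^{-e}+\theta^{-n}\le1$.
\end{proof}

The next statement adapts the construction in [B, Proposition 2].

\begin{proposition}\label{extend}
Let $f$ be a map of the last level of a tower in $X$, with $fY^k_r\subset Y^k_{r+1}$ for all $r$. Then $f$ extends to a map of $X$ with the same entropy.
\end{proposition}

\begin{proof}
It is enough to pass from level $i+1$ to level $i$. Let $H_r$ be the connected hull of the trees $Y^{i+1}_s\subset Y^i_r$, and let $Z_r$ be the closure of their complement in $H_r$. Then $Z_r$ is a tree with one endpoint $z_s$ in each of them. Choose $y_r\in Z_r$ other than an endpoint, and short disjoint intervals $[z'_s,z_s]\subset Z_r$ containing neither $y_r$ nor a branch point of $Z_r$.

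Map $[z'_s,z_s]$ homeomorphically onto $[y_{r+1},fz_s]$, and send the rest of $Z_r$ to $y_{r+1}$. On $Y^i_r$ use $f\circ r_{H_r}$. A new recurrent orbit either is $\{y_r\}$ or runs cyclically through the intervals $[z'_s,z_s]$. There the return map is increasing, so the orbit is periodic. Hence the entropy does not change.
\end{proof}

\begin{thmtwo}
Let $X$ be a tree, $n\ge1$ and $E=E(X,n)$. The least entropy of a map $f:X\to X$ with a cycle of period $n$ is $0$ if $E\ge n$, and $\ln\lambda(n,E)$ if $E<n$.
\end{thmtwo}

\begin{proof}
We first construct the maps. Take a tower of period $N\mid n$ and width $t$ with $Nt=E$. Here $t\ge2$, because a one-point tree of the last level can be replaced by a short interval pointing towards the other members of its family.

Let $E\ge n$. If $N<n$, choose $n/N\le t$ endpoints in each tree of the last level; they form a new level. So there is a tower of period $n$. Send each tree of its last level to a point of the next one and apply Proposition~\ref{extend}. This gives a map of entropy $0$ with a cycle of period $n$.

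Let $E<n$. Cut off short intervals at $t$ endpoints of each tree of the last level, and let $f_0$ send each remaining tree to a point of the next one. Lemma~\ref{spiral} with $s=E$ and Proposition~\ref{extend} give a map with a cycle of period $n$ and entropy at most $\ln\lambda(n,E)$.

\medskip
It remains to prove the lower bound for $E<n$. Let $O=\{x_i:i\in\Z/n\}$ be a cycle of $f$, with $fx_i=x_{i+1}$. Consider the towers of period $N\mid n$ whose last level satisfies $x_i\in Y^k_{i\bmod N}$ for all $i$; the tower with $k=0$ is one of them. Choose one with the largest $N$, and let $t$ be its width. Then $Nt\le E<n$. Put $q=n/N$ and $F_r=[O\cap Y^k_r]$.

Let $\theta>\exp h(f)$, and take $Q$ and $g$ from Lemma~\ref{markov}. Each $F_r$ is a union of basic intervals. The maps $r_{F_{r+1}}g:F_r\to F_{r+1}$ send points of $Q$ to points of $Q$, and their graph $G$ is a subgraph of the graph of $g$. Every node of $G$ has an incoming arrow, because $gF_r\supset F_{r+1}$.

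Choose a maximal proper subset $\mathcal I$ of the nodes of $G$, possibly empty, with no arrow leaving it. Let $G'$ be the graph on the other nodes. Every node of $G'$ has an incoming arrow in $G'$. By maximality, every node of $G'$ can be reached from every other. So $G'$ is strongly connected, contains a loop, and has nodes in every $F_r$. Its spectral radius $\rho$ is less than $\theta$.

Collapse each interval of $\mathcal I$ to a point. The trees $F_r$ become nondegenerate trees $T_r$. As no arrow leaves $\mathcal I$, we get an induced map on the image of $Q\cap\bigcup F_r$. Its linear extension $\bar g$ sends $T_r$ to $T_{r+1}$ and has graph $G'$. The image $\bar O$ of $O$ is a cycle of $\bar g$ that contains all endpoints of all $T_r$. Its period is $Nq'$, where $q'\mid q$ and $q'\ge2$.

Suppose that $G'$ is a single loop. Then an iterate of $\bar g$ is the identity, so $\bar g$ is a homeomorphism and $\bar O$ consists of endpoints only. The preimages in $F_r$ of the $q'$ endpoints of $T_r$ are disjoint subtrees, none of which separates two others. Give the one containing $x_i$ the label $i\bmod Nq'$. This adds a level to the tower, contrary to the choice of $N$.

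Therefore $\rho>1$. Use the positive Perron eigenvector of $G'$ as the lengths of the basic intervals, and take $\bar g$ linear for these lengths. Then $\bar g$ has constant slope $\rho$. Its periodic points are dense: the intervals of points following long paths of $G'$ are short, and every path extends to a loop. Choose $r$ with $\End(Y^k_r)=t$, so that $\End(T_r)\le t$. Proposition~\ref{core}, applied to $\bar g^N$ on $T_r$, gives
\[
\rho^N\ge\lambda(q',\End(T_r))\ge\lambda(q,t).
\]
Hence $\theta>\rho\ge\lambda(n,Nt)\ge\lambda(n,E)$. Since $\theta>\exp h(f)$ was arbitrary, $h(f)\ge\ln\lambda(n,E)$.
\end{proof}

\begin{remark}
The argument for the lower bound applies to any cycle $O$ with $N<n$, and $t$ may be replaced by $\min_r\End(F_r)$. This number is less than $q$, since otherwise the points of $O$ would form a new level. So $h(f)\ge\ln\lambda(n,n-N)\ge\ln\lambda(n,n-1)$. If $N=n$, then $O$ is a cycle of a zero entropy map by Proposition~\ref{extend}. This gives a short proof of the lower bound of [AJMa] and [JMR1], though not of the uniqueness of the extremal pattern.
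\end{remark}

\begin{cortwo}
Let $X$ be a star with $e$ endpoints. Let $2^a$ be the largest power of $2$ dividing $n$, and $s$ the largest odd divisor of $n$ with $s\le e$. Then Theorem~2 holds with $E=\max\{e,2^{a+1}s\}$.
\end{cortwo}

\begin{proof}
The tower with $k=0$ contributes $e$. If $k\ge1$, then $m_1\le e$, and some tree of level $1$ misses the center, so it is an interval or a point. Hence the width is at most $2$, and the period is $2^{k-1}m_1$. If this period divides $n$, it is at most $2^as$. Conversely, take $s$ intervals on different legs and split them into two $a$ times. This gives a tower of period $2^as$ and width at least $2$.
\end{proof}

\begin{thebibliography}{AGLMM}

\bibitem[ABLM]{ABLM} Ll. Alsed\`a, S. Baldwin, J. Llibre, M. Misiurewicz, \emph{Entropy of transitive tree maps}, Topology \textbf{36} (1997), 519--532.

\bibitem[AGLMM]{AGLMM} Ll. Alsed\`a, J. Guaschi, J. Los, F. Ma\~nosas, P. Mumbr\'u, \emph{Canonical representatives for patterns of tree maps}, Topology \textbf{36} (1997), 1123--1153.

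\bibitem[AJMa]{AJMa} Ll. Alsed\`a, D. Juher, F. Ma\~nosas, \emph{On the minimum positive entropy for cycles on trees}, Trans. Amer. Math. Soc. \textbf{369} (2017), 187--221.

\bibitem[AJMu]{AJMu} Ll. Alsed\`a, D. Juher, P. Mumbr\'u, \emph{Periodic behavior on trees}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 1373--1400.

\bibitem[ALM]{ALM} Ll. Alsed\`a, J. Llibre, M. Misiurewicz, \emph{Periodic orbits of maps of $Y$}, Trans. Amer. Math. Soc. \textbf{313} (1989), 475--538.

\bibitem[AM]{AM} Ll. Alsed\`a, J. M. Moreno, \emph{Linear orderings and the full periodicity kernel for the $n$-star}, J. Math. Anal. Appl. \textbf{180} (1993), 599--616.

\bibitem[AY]{AY} Ll. Alsed\`a, X. Ye, \emph{No division and the set of periods for tree maps}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 221--237.

\bibitem[Ba]{Ba} S. Baldwin, \emph{An extension of \v Sarkovski\u\i's theorem to the $n$-od}, Ergodic Theory Dynam. Systems \textbf{11} (1991), 249--271.

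\bibitem[BH]{BH} M. Bestvina, M. Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. \textbf{135} (1992), 1--51.

\bibitem[BGMY]{BGMY} L. Block, J. Guckenheimer, M. Misiurewicz, L.-S. Young, \emph{Periodic points and topological entropy of one-dimensional maps}, Lecture Notes in Math. \textbf{819}, Springer, 1980, 18--34.

\bibitem[B]{B} A. M. Blokh, \emph{Periods implying almost all periods, trees with snowflakes and zero entropy maps}, Stony Brook IMS preprint 1991/13. See also Nonlinearity \textbf{5} (1992), 1375--1382, and Topology \textbf{33} (1994), 379--396.

\bibitem[FW]{FW} N. J. Fine, H. S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

\bibitem[JMR1]{JMR1} D. Juher, F. Ma\~nosas, D. Rojas, \emph{Characterization of the tree cycles with minimum positive entropy for any period}, Ergodic Theory Dynam. Systems (2025), doi:10.1017/etds.2025.11; arXiv:2310.14862.

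\bibitem[JMR2]{JMR2} D. Juher, F. Ma\~nosas, D. Rojas, \emph{Zero entropy cycles on trees: from Topology to Combinatorics and an application to star maps}, arXiv:2603.17598 (2026).

\bibitem[LY]{LY} S. H. Li, X. Ye, \emph{Topological entropy for finite invariant subsets of $Y$}, Trans. Amer. Math. Soc. \textbf{347} (1995), 4651--4661.

\bibitem[LS]{LS} R. C. Lyndon, M.-P. Sch\"utzenberger, \emph{The equation $a^M=b^Nc^P$ in a free group}, Michigan Math. J. \textbf{9} (1962), 289--298.

\bibitem[MS]{MS} M. Misiurewicz, W. Szlenk, \emph{Entropy of piecewise monotone mappings}, Studia Math. \textbf{67} (1980), 45--63.

\bibitem[S]{S} A. N. Sharkovskii, \emph{Coexistence of cycles of a continuous map of the line into itself}, Ukrain. Mat. Zh. \textbf{16} (1964), 61--71.

\bibitem[Sh]{Sh} I. E. Shparlinski, \emph{Modular hyperbolas}, Jpn. J. Math. \textbf{7} (2012), 235--294.

\end{thebibliography}

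\end{document}
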